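# A three-point inequality and convergence to the directed landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dauvergne and Virág that six classical passage models converge to the directed landscape. The Airy sheet is identified by one path-crossing inequality, with no estimates on geodesics. One chaining argument then gives uniform convergence and exponential moments. This includes the Poisson line and Seppäläinen–Johansson models, for which the original theorem gives only hypograph convergence. We also recover the scaling limit of the longest increasing subsequence.

## 1 Introduction

### 1.1 Distances from two sources

Fix two sources in a last passage model and slide a target along the top line. The difference of the two passage values, deeper source minus shallower source, may fall and then rise. It cannot rise and then fall, because paths in the plane have to cross.

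This property involves only three targets at a time, so it survives any scaling limit. We use it to give a short proof of the main theorem of Dauvergne and Virág [DV, Theorem 1.7]: the classical passage models converge to the directed landscape $\mathcal L$ of Dauvergne, Ortmann and Virág [DOV].

### 1.2 New results

- Convergence to the Airy line ensemble implies convergence to the Airy sheet by a one-page argument (Section 4).
- All six models converge uniformly on compact sets, with exponential moments. The tail bounds requested for two of them in [DV, Remark 1.11] follow from log-concavity. The hypograph topology and the maximal inequality of [DV] are therefore not needed.
- The Brownian left tail exponent improves from $3/4$ to $2$.

### 1.3 The main theorem

In the first five models below, $d(p,q)$ is the largest weight of an up-right path from $p$ to $q$, or $-\infty$ if there is no path.

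- **Geometric and exponential.** Paths lie in $\mathbb Z^2$ and collect i.i.d. vertex weights, except at their first vertex. The weights are geometric on $\{0,1,\dots\}$ with mean $\gamma$, or exponential with mean $1$.
- **Poisson and Poisson lines.** Paths lie in $\mathbb R^2$, respectively $\mathbb R\times\mathbb Z$. They count the points of a rate-one Poisson process that they visit after their starting point.
- **Brownian.** Paths lie in $\mathbb R\times\mathbb Z$ and collect the increments of independent standard Brownian motions, one on each row.
- **Seppäläinen–Johansson (S–J).** Horizontal edges of $\mathbb Z^2$ independently have weight $1$ with probability $\lambda/(1+\lambda)$. All other edges have weight $0$. Here $d$ is the *smallest* weight of an up-right path, or $+\infty$ if there is none.

We extend $d$ to $\mathbb R^2\times\mathbb R^2$ by rounding discrete coordinates down. Fix a direction $\rho>0$, with $\rho>1/\lambda$ for S–J. With $g$ and $V$ from the table, define $\alpha,\beta,\chi$ and $\tau>0$ by
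$$
\alpha=g(\rho),\qquad \beta=g'(\rho),\qquad \chi^3=-\frac{V^2}{2g''(\rho)},\qquad \frac{\chi}{\tau^2}=-\frac{g''(\rho)}2 .
$$

| Model | Limit shape $g(x)$ | $V$ | $\mathfrak l$ | $\mathfrak r$ |
|---|---|---|---|---|
| Geometric | $\gamma(x+1)+2\sqrt{\gamma(\gamma+1)x}$ | $\beta(1+\beta)$ | $3$ | $1$ |
| Exponential | $(\sqrt x+1)^2$ | $\beta^2$ | $3$ | $1$ |
| Poisson | $2\sqrt x$ | $\beta$ | $3$ | $1$ |
| Brownian | $2\sqrt x$ | $1$ | $2$ | $3/2$ |
| Poisson lines | $x+2\sqrt x$ | $\beta$ | $1$ | $1$ |
| S–J | $(\sqrt{\lambda x}-1)^2/(\lambda+1)$ | $\beta(1-\beta)$ | $1$ | $1$ |

Put $M_\sigma(x,s)=(\rho\sigma^3s+\tau\sigma^2x,\ \sigma^3s)$ and
$$
K_\sigma(x,s;y,t)=\frac{d(M_\sigma(x,s),M_\sigma(y,t))-\alpha\sigma^3(t-s)-\beta\tau\sigma^2(y-x)}{\chi\sigma}. \tag{1.1}
$$
Let $\mathbb R^4_\uparrow=\{(x,s;y,t):s<t\}$ and $\mathbb R^4_\circ=\{(p,q):p\neq q\}$. We set $\mathcal L=-\infty$ on $\mathbb R^4_\circ\setminus\mathbb R^4_\uparrow$. *Compact convergence* means uniform convergence on compact sets.

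**Theorem 1.1.** *Fix one of the six models, a direction $\rho$, and a sequence $\sigma\to\infty$. There is a coupling of $\mathcal L$ with copies of the model, one for each $\sigma$, such that the following hold.*

*(i) Almost surely, $\arctan K_\sigma\to\arctan\mathcal L$ compactly on $\mathbb R^4_\circ$. In particular, $o_\sigma:=K_\sigma-\mathcal L\to0$ compactly on $\mathbb R^4_\uparrow$.*

*(ii) For every compact $U\subset\mathbb R^4_\uparrow$ there is $c>0$ such that*
$$
\limsup_{\sigma\to\infty}\ \mathbb E\exp\Big(c\sup_U\big[(K_\sigma^-)^{\mathfrak l}+(K_\sigma^+)^{\mathfrak r}\big]\Big)<\infty, \tag{1.2}
$$
$$
\mathbb E\exp\Big(c\sup_U\big[(o_\sigma^-)^{\mathfrak l\wedge(3/2)}+(o_\sigma^+)^{\mathfrak r}\big]\Big)\to1. \tag{1.3}
$$

The scaling is that of [DV], up to reflection of the vertical axis and the choice of rounding, neither of which affects the conclusions. Part (i) is called graph convergence in [DV], and it implies hypograph convergence. Thus Theorem 1.1 contains [DV, Theorem 1.7].

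### 1.4 Geodesics and the longest increasing subsequence

We draw an optimal path in a model as a continuous up-right curve, and call its preimage under $M_\sigma$ a *rescaled geodesic*. The next two results correspond to [DV, Theorems 1.8 and 1.18].

**Theorem 1.2.** *In the coupling of Theorem 1.1, the following holds almost surely. Any sequence of rescaled geodesics whose endpoints converge to a point $(p,q)\in\mathbb R^4_\uparrow$ is precompact in the Hausdorff metric. All its subsequential limits are $\mathcal L$-geodesics from $p$ to $q$.*

Write $\{(\Pi(t),t):t\in[0,1]\}$ for the almost surely unique $\mathcal L$-geodesic from $(0,0)$ to $(0,1)$.

**Theorem 1.3.** *Let $I_n(1)<\dots<I_n(L_n)$ be the indices of any longest increasing subsequence of a uniform permutation of $\{1,\dots,n\}$. Set $I_n(0)=0$ and $I_n(j)=n$ for $j>L_n$. In some coupling, almost surely,*
$$
n^{-5/6}\big(I_n(\lfloor2t\sqrt n\rfloor)-nt\big)\to\Pi(t)\qquad\text{uniformly in }t\in[0,1].
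$$

### 1.5 Related work

The central step is to identify the limit between two fixed times as the Airy sheet. In [DV], following [DOV], this is done by locating geodesics deep in the melon and proving that they coalesce.

The closest work to ours is by Virág and Wu [VW]. They extend passage values to all lines as solutions of a recursion, called actions, and take limits of these. They then construct infinite geodesics and classify the actions of the Airy line ensemble. The classification shows that an action is determined on the top line, up to a constant, by its growth at $\pm\infty$. The idea of recognizing the limit by its growth is theirs. Our contribution is that the three-point inequality lets us apply this idea directly, without actions, infinite geodesics or a classification.

Dauvergne and Syed [DS] prove a different isometry and pass it to the limit by showing that a maximizing line index is tight. Syed [S] treats geometric and exponential weights by that route, using estimates on geodesic watermelons. Dauvergne and Zhang [DZ] characterize $\mathcal L$ by its KPZ fixed point marginals through a Lindeberg exchange. These methods also give results that we do not address, such as convergence of polymers and multi-path sheets.

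Several of our other steps adapt arguments from [DV]. These are the comparison of neighbouring starting points and the ergodic averaging in Section 4, the upgrade of an inequality to an equality in Section 5, and the deductions in Section 7. Chaining for last passage percolation goes back to Basu, Sidoravicius and Sly [BSS] and is also used in [DV]. The log-concavity theorem is due to Baslingker, Krishnapur and Madiman [BKM].

### 1.6 A guide to the proof

No result of [DV], [VW], [DS], [S] or [DZ] is assumed. Apart from the one-point input for Poisson lines and S–J, everything we cite is also an input to [DV]. This consists of the RSK isometry, convergence to the Airy line ensemble, the construction and basic properties of the limit objects, and classical one-point tail bounds.

Sections 2 and 3 state the first three of these inputs. Section 4 identifies the Airy sheet, and Section 5 passes to several times. Section 6 gives the tail bounds and proves Theorem 1.1. Section 7 proves Theorems 1.2 and 1.3.

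## 2 Preliminaries: last passage across lines

### 2.1 Paths and melons

An **environment** is a sequence $f=(f_1,\dots,f_N)$ of cadlag functions without negative jumps. Line $1$ is on top. A **path** from $(x,k)$ to $(y,1)$ is a set
$$
\pi=\bigcup_{i=1}^k[t_i,t_{i-1}]\times\{i\},\qquad x=t_k\le\dots\le t_0=y.
$$
Its length is $|\pi|=df(\pi)$, where $df$ is the finitely additive measure with $df([u,v]\times\{i\})=f_i(v)-f_i(u^-)$. We write $f[(x,k)\to y]$ for the supremum of these lengths.

The **melon** $W^af$, opened at $a$, is defined for $y\ge a$ by
$$
\sum_{i=1}^kW^af_i(y)=\sup df(\pi_1\cup\dots\cup\pi_k).
$$
The supremum is over $k$-tuples of paths from $(a,N)$ to $(y,1)$, ordered from left to right, with finite pairwise intersections.

**Theorem 2.1** (RSK isometry; [DNV2, Proposition 3.12], after [NY, BBO, DOV]). *The melon is an environment on $[a,\infty)$. For $a<x\le y$,*
$$
f[(x,N)\to y]=W^af[(x,N)\to y].
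$$

### 2.2 The six models as environments

For S–J, the quantity $\lfloor q_1\rfloor-\lfloor p_1\rfloor-d(p,q)$ is the last passage value for the complementary horizontal weights. We replace $d$ by this quantity, $g(x)$ by $x-g(x)$, and $\chi$ by $-\chi$. This changes $K_\sigma$ by at most $1/|\chi\sigma|$ and preserves geodesics.

From now on all six models are last passage models with $\chi>0$. All but the Brownian model have nonnegative weights. Concatenating paths gives
$$
K_\sigma(p,q)\ge K_\sigma(p,w)+K_\sigma(w,q). \tag{2.1}
$$
For a single copy of the model and $r>0$, definition (1.1) gives
$$
K_\sigma(r^2x,r^3s;r^2y,r^3t)=rK_{r\sigma}(x,s;y,t). \tag{2.2}
$$

The part of a model in a strip $\mathbb R\times(u,v]$ defines an environment. In a model with rows, the lines are the cumulative weights along the rows, interpolated linearly for S–J. The **height** $m$ of the strip is the number of rows. Interpolation does not change passage values between integer points, since on each unit interval a path gains a convex combination of the edge weights it visits.

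In the planar Poisson model the height is $m=v-u$. Each Poisson point in $[-m^2,m^2]\times(u,v]$ gets its own line, with one unit jump at its first coordinate. The lines are ordered by the second coordinates. For large $m$, the cutoff affects none of the values we consider.

## 3 The Airy line ensemble, the Airy sheet and the landscape

The parabolic Airy line ensemble $\mathcal A=(\mathcal A_1,\mathcal A_2,\dots)$ is a random sequence of continuous functions [PS, CH]. The process $\mathcal A_1(y)+y^2$ is stationary and ergodic, with Tracy–Widom marginals [PS, CS].

Convergence in law of cadlag functions, or of sequences of them, refers to the product Skorokhod topology. Our limits are continuous, so it can always be realized as almost sure compact convergence.

**Theorem 3.1** ([DNV1, Theorem 1.1 and Section 6]; [CH] for the Brownian model). *In any of the six models, let $f$ be the environment of a strip of height $m$. As $m\to\infty$, the functions*
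$$
y\mapsto\frac{W^0f_k(\rho m+\tau m^{2/3}y)-\alpha m-\beta\tau m^{2/3}y}{\chi m^{1/3}},\qquad k\ge1,
$$
*converge jointly in law to $\mathcal A$.*

**Definition 3.2** ([DOV, Definition 1.2 and Section 8]). The **Airy sheet** is the random continuous function $\mathcal S:\mathbb R^2\to\mathbb R$, unique in law, with these properties.

(a) For each $z$, the function $\mathcal S(z+\cdot,z+\cdot)$ has the law of $\mathcal S$.

(b) It can be coupled with $\mathcal A$ so that $\mathcal S(0,\cdot)=\mathcal A_1$ and the following holds almost surely. For all rational $x>0$, $y$ and $y'$, and all sufficiently large $k$,
$$
\mathcal S(x,y)-\mathcal S(x,y')=\mathcal A\big[(-\sqrt{k/(2x)},k)\to y\big]-\mathcal A\big[(-\sqrt{k/(2x)},k)\to y'\big].
$$

In particular, $\mathcal S(x,\cdot)$ has the law of $\mathcal A_1(\cdot-x)$.

The **directed landscape** [DOV, Section 10] is a random continuous function on $\mathbb R^4_\uparrow$. The increment $\mathcal L(\cdot,s;\cdot,s+r^3)$ has the law of $r\mathcal S(\cdot/r^2,\cdot/r^2)$. Increments over time intervals with disjoint interiors are independent, and
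$$
\mathcal L(x,s;y,t)=\max_z\big[\mathcal L(x,s;z,r)+\mathcal L(z,r;y,t)\big],\qquad s<r<t. \tag{3.1}
$$
By [DOV, Corollary 10.7], almost surely, for every $T$ there is a finite $C$ such that
$$
\Big|\mathcal L(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le C(1+|x|+|y|),\qquad -T\le s<t\le T. \tag{3.2}
$$
Hence $\arctan\mathcal L$ is continuous on $\mathbb R^4_\circ$.

An **$\mathcal L$-geodesic** is the graph of a continuous function of time along which $\mathcal L$ is additive over every partition. For fixed endpoints there is almost surely exactly one [DOV, Theorem 1.7].

## 4 Convergence to the Airy sheet

**Lemma 4.1** (Three-point inequality). *Let $f$ be an environment with $N$ lines. Let $p=(x,N)$ and $q=(w,k)$ with $k\le N$, and set $D(y)=f[p\to y]-f[q\to y]$. For $\max(x,w)\le y_1<y_2<y_3$,*
$$
D(y_2)\le\max\big(D(y_1),D(y_3)\big). \tag{4.1}
$$

*Proof.* Let $\pi$ be a path from $p$ to $(y_2,1)$, with times $t_i$. Put $y=y_1$ if $t_k\le w$, and $y=y_3$ otherwise. Let $\pi'$ be a path from $q$ to $(y,1)$, with times $t_i'$.

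By the choice of $y$, we have $(t_k-t_k')(t_0-t_0')\le0$. So $(t_i-t_i')(t_{i-1}-t_{i-1}')\le0$ for some $1\le i\le k$. On line $i$, the interval of one path then contains that of the other, so the paths meet. Exchanging their continuations at a common point preserves the total length. Therefore
$$
|\pi|+|\pi'|\le f[p\to y]+f[q\to y_2].
$$
Taking the supremum over $\pi'$ gives $|\pi|-f[q\to y_2]\le D(y)\le\max(D(y_1),D(y_3))$. Now take the supremum over $\pi$. ∎

**Theorem 4.2.** *Let $F_n$ be random environments with $N_n$ lines, where $N_n\to\infty$ in probability. Let $a_n\to-\infty$ and $c_n$ be constants. Suppose that for each $z\in\mathbb R$, the ensemble $W^{a_n+z}F_n(z+\cdot)+c_n$ converges in law to $\mathcal A$. Set*
$$
S_n(x,y)=F_n[(a_n+x,N_n)\to y]+c_n .
$$
*Then $S_n(x,\cdot)\to\mathcal S(x,\cdot)$ in law, jointly over $x$ in any finite set $X$.*

*Proof.* The hypothesis and the law of $\mathcal S$ are invariant under translation, so we may assume $X\subset(0,\infty)$. Let $A^n=W^{a_n}F_n+c_n$. The hypothesis at $z=x$ shows that $S_n(x,\cdot)$ converges in law to $\mathcal A_1(\cdot-x)$.

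By tightness and Skorokhod's theorem, every subsequence has a further subsequence along which, in some coupling,
$$
A^n\to\mathcal A\qquad\text{and}\qquad S_n(x,\cdot)\to T_x\quad(x\in X)
$$
compactly almost surely. Each $T_x$ has the law of $\mathcal A_1(\cdot-x)$. Couple $\mathcal S$ to $\mathcal A$ as in Definition 3.2(b). It suffices to show that $T_x=\mathcal S(x,\cdot)$ almost surely.

**Step 1: the inequality in the limit.** Fix $(w,k)$. Apply Lemma 4.1 to the melon $W^{a_n}F_n$, with $p=(a_n+x,N_n)$. By Theorem 2.1, the function
$$
y\mapsto S_n(x,y)-A^n[(w,k)\to y]
$$
satisfies (4.1) on $[w,\infty)$ once $a_n+x\le w$ and $N_n\ge k$. For fixed $y$, the second term is a Lipschitz function of the top $k$ lines on a fixed compact interval. Hence $T_x(y)-\mathcal A[(w,k)\to y]$ also satisfies (4.1) on $[w,\infty)$.

Now fix a rational $x'>0$, take $w=-\sqrt{k/(2x')}$, and let $k\to\infty$. Inequality (4.1) involves only differences in $y$. By Definition 3.2(b), the function
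$$
D(y)=T_x(y)-\mathcal S(x',y)
$$
satisfies (4.1) at all rational triples. By continuity it does so at all triples.

**Step 2: monotonicity.** The laws of $T_x(y)+(y-x)^2$ and $\mathcal S(x',y)+(y-x')^2$ do not depend on $y$. So the random variables
$$
D(y)-2(x-x')y,\qquad y\in\mathbb R,
$$
form a tight family.

Suppose $x'<x$. Then $D(y)\to-\infty$ in probability as $y\to-\infty$, and hence almost surely along some sequence. Sending $y_1\to-\infty$ along that sequence in (4.1) gives $D(y_2)\le D(y_3)$. Thus $D$ is nondecreasing. If $x'>x$, sending $y_3\to\infty$ shows in the same way that $D$ is nonincreasing.

Let $x'\to x$ from both sides. Since $\mathcal S$ is continuous, $T_x-\mathcal S(x,\cdot)$ is both nondecreasing and nonincreasing. It is therefore constant.

**Step 3: the constant.** Both $T_x(x+y)+y^2$ and $\mathcal S(x,x+y)+y^2$ are copies of the ergodic process $\mathcal A_1(y)+y^2$. Their averages over $y\in[0,R]$ both tend to $\mathbb E\mathcal A_1(0)$ almost surely as $R\to\infty$. So the constant is zero. ∎

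**Remark 4.3.** Theorem 4.2 also gives the general sheet theorem [DV, Theorem 1.14]. The hypotheses there imply in addition that $S_n(\cdot,0)$ has a continuous limit in law. Couple so that this section and the sections $S_n(x,\cdot)$, $x\in\mathbb Q$, converge compactly almost surely. Exchanging paths as in Lemma 4.1 shows that $S_n(x,y)-S_n(x,0)$ is monotone in $x$ for each $y$. Bracketing $x$ between nearby rationals then gives $S_n\to\mathcal S$ compactly on $\mathbb R^2$.

## 5 Multi-time convergence to $\mathcal L$

**Lemma 5.1.** *If $q_\sigma-p_\sigma\to(y,t)$ with $t>0$, then $K_\sigma(p_\sigma,q_\sigma)\to\mathcal L(0,0;y,t)$ in law.*

*Proof.* In the vertex models, restore the omitted first weight. This changes $K_\sigma$ by a term that tends to zero in probability. By translation invariance, the passage value then has the law of $W^0f_1(\rho m+\tau m^{2/3}y')$ for a strip of height $m\sim\sigma^3t$, where $y'\to y/t^{2/3}$. The centerings in (1.1) and Theorem 3.1 differ by $O(1)$. The limit is therefore $t^{1/3}\mathcal A_1(y/t^{2/3})$. ∎

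**Proposition 5.2.** *The restriction of $K_\sigma$ to $\mathbb Q^4_\uparrow=\mathbb Q^4\cap\mathbb R^4_\uparrow$ converges in law to that of $\mathcal L$, in the product topology.*

*Proof.* We use the following fact twice: if $Y\le Y'$ and the two have the same law, then $Y=Y'$ almost surely.

For $s<t$, let $f$ be the environment of the strip $\mathbb R\times(\sigma^3s,\sigma^3t]$, with $N$ lines. Define $K'_\sigma(x,s;y,t)$ by replacing the value of $d$ in (1.1) with
$$
f[(\rho\sigma^3s+\tau\sigma^2x,N)\to\rho\sigma^3t+\tau\sigma^2y].
$$
This number is at most $d+1$, since a path for $d$ can step up into the strip and then follow a path for $f$. The extra $1$ covers the last fractional edge in S–J. The field $K'_\sigma$ satisfies (2.2). Its increments over time intervals with disjoint interiors are independent.

Suppose that $t-s=1$, and set
$$
F_i(y)=\frac{f_i(\rho\sigma^3t+\tau\sigma^2y)-\beta\tau\sigma^2y}{\chi\sigma},\qquad a=-\frac{\rho\sigma}\tau,\qquad c=\frac{(\beta\rho-\alpha)\sigma^2}\chi .
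$$
Then $K'_\sigma(x,s;y,t)=F[(a+x,N)\to y]+c$. With $b=\rho\sigma^3s+\tau\sigma^2z$, we also have
$$
W^{a+z}F_k(z+y)+c=\frac{W^bf_k(b+\rho\sigma^3+\tau\sigma^2y)-\alpha\sigma^3-\beta\tau\sigma^2y}{\chi\sigma}.
$$
The strip has height $\sigma^3+O(1)$, so this ensemble converges to $\mathcal A$ by Theorem 3.1 and translation invariance. In the lattice models, first move the opening point from $b$ to $\lceil b\rceil$. For vertex weights this leaves the melon unchanged, and for S–J it changes line $k$ by at most $2k$.

Theorem 4.2 now shows that $K'_\sigma(\cdot,s;\cdot,t)$ converges to $\mathcal L(\cdot,s;\cdot,t)$ in finite-dimensional distributions. By (2.2), this extends to all $s<t$.

Let $(\mathcal M,\mathcal M')$ be a subsequential limit in law of $(K_\sigma,K'_\sigma)$ on $\mathbb Q^4_\uparrow$. We have $\mathcal M'\le\mathcal M$, and their one-point laws agree by Lemma 5.1. Hence $\mathcal M=\mathcal M'$.

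Fix rational times $t_0<\dots<t_k$. The increments of $\mathcal M$ between consecutive times are independent and have the same laws as those of $\mathcal L$. So we can couple $\mathcal M$ and $\mathcal L$ to make these increments agree. For $i<j$ and rational $x,y$, inequality (2.1) gives
$$
\mathcal M(x,t_i;y,t_j)\ge\sup\sum_{l=i+1}^j\mathcal L(z_{l-1},t_{l-1};z_l,t_l)=\mathcal L(x,t_i;y,t_j).
$$
The supremum is over rational $z_l$ with $z_i=x$ and $z_j=y$. The equality follows from (3.1) and continuity. The two ends of the display have the same law, so they are equal almost surely. Thus $\mathcal M$ has the finite-dimensional distributions of $\mathcal L$. ∎

## 6 Compact convergence and exponential tightness

### 6.1 One-point tails

**Proposition 6.1.** *For every compact $H\subset\mathbb R\times(0,\infty)$ there are $C,c,\sigma_0>0$ such that, whenever $\sigma\ge\sigma_0$, $q-p\in H$ and $a\ge0$,*
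$$
\mathbb P(K_\sigma(p,q)<-a)\le Ce^{-ca^{\mathfrak l}},\qquad \mathbb P(K_\sigma(p,q)>a)\le Ce^{-ca^{\mathfrak r}}.
$$

*Proof.* Let $G$ be the passage value across a rectangle of width $x$ and height $m$, with all weights included.

**The first four models.** For $x/m$ in a compact subset of $(0,\infty)$ and $m$ large, the classical estimates are
$$
\mathbb P\big(G<mg(x/m)-am^{1/3}\big)\le Ce^{-ca^{\mathfrak l}},\qquad \mathbb P\big(G>mg(x/m)+am^{1/3}\big)\le Ce^{-ca^{\mathfrak r}}. \tag{6.1}
$$
The left tails are [BDMMZ, (1.21)] for geometric weights, [LR, Theorem 2] for exponential weights, and [LMR, Theorem 1.2] for Poisson points. The corresponding right tails are [L, Proposition 2.2 and the discussion after it] and [LM, Theorem 1.3].

A bound stated for $a\le\delta m^{2/3}$ extends by monotonicity to $a\le Rm^{2/3}$ for any fixed $R$, with a smaller $c$. Since $G\ge0$, this covers the whole left tail in these three models.

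In the Brownian model, $G/\sqrt x$ has the law of the top GUE eigenvalue [B]. So [LR, Theorem 1] gives (6.1) for $a\le Rm^{2/3}$. Take $R$ large and $a>Rm^{2/3}$. Gaussian concentration bounds the right tail by $e^{-ca^2m^{-1/3}}\le e^{-ca^{3/2}}$. For the left tail, $G$ is at least the average of the $m$ row increments. This average is a centered Gaussian of variance $x/m$, which gives the bound $e^{-ca^2}$.

To pass from (6.1) to $K_\sigma$, note that Taylor expansion gives $mg(x/m)=\alpha m+\beta(x-\rho m)+O(\sigma)$ when $q-p\in H$. In the vertex models, $d$ lies between the values of $G$ with and without the first column.

**Poisson lines and S–J.** By Johansson [J], $G+m-1$ has the law of the largest particle of an ensemble with probabilities proportional to
$$
\prod_{i<j}(h_j-h_i)^2\prod_iw(h_i),\qquad 0\le h_1<\dots<h_m,\quad h_i\in\mathbb Z.
$$
Here $w$ is a Poisson weight for Poisson lines (the Charlier ensemble) and a binomial weight for S–J (the Krawtchouk ensemble). In both ensembles the largest particle has a log-concave mass function [BKM, Corollary 1].

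Partial sums of a log-concave sequence are log-concave. Thus $\mathbb P(K_\sigma(p,q)\le a)$ and $\mathbb P(K_\sigma(p,q)\ge a)$ are log-concave in $a$ along the arithmetic progression on which $K_\sigma(p,q)$ takes its values. This progression has spacing $1/(\chi\sigma)$.

By Lemma 5.1 and compactness of $H$, there is $b$ such that $\mathbb P(|K_\sigma(p,q)|>b)\le1/4$ for all large $\sigma$ and all $q-p\in H$. Choose $a_0\in[-b-1,-b)$ and $a_1\in[b,b+1]$ in the progression. Then
$$
\mathbb P(K_\sigma(p,q)\le a_0)\le\tfrac13\,\mathbb P(K_\sigma(p,q)\le a_1).
$$
Log-concavity gives $\mathbb P\big(K_\sigma(p,q)\le a_0-j(a_1-a_0)\big)\le3^{-j}$ for all integers $j\ge0$. This is the left tail bound. The right tail is symmetric. ∎

### 6.2 Chaining

For $p=(x,s)$ and $j\ge0$, define the rational points
$$
p_j^\pm=\big(4^{-j}\lfloor4^jx\rfloor,\ 8^{-j}(\lfloor8^js\rfloor\pm2)\big).
$$
The point $p_j^+$ is later than $p$, and $p_j^-$ is earlier. In both cases the time difference lies in $[8^{-j},3\cdot8^{-j}]$.

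Take $\sigma_0\ge\tau/\rho$ large enough for Proposition 6.1 to hold with $H=[-1,1]\times[1/2,3]$. For $\sigma\ge\sigma_0$, let $J$ be the integer with $2^{-J}\sigma\in[\sigma_0,2\sigma_0)$.

**Lemma 6.2.** *Let $B\subset\mathbb R^2$ be bounded. There are random variables $Z_\sigma\ge0$ with $\mathbb P(Z_\sigma>a)\le Ce^{-ca^{\mathfrak l}}$, uniformly in $\sigma\ge\sigma_0$, such that for all $p,q\in B$ and $0\le i\le J$,*
$$
K_\sigma(p_i^+,q_i^-)-2^{-i/2}Z_\sigma\ \le\ K_\sigma(p,q)\ \le\ K_\sigma(p_i^-,q_i^+)+2^{-i/2}Z_\sigma . \tag{6.2}
$$

*Proof.* For $j<J$, the *links of level $j$* are the pairs $(p_{j+1}^+,p_j^+)$ and $(p_j^-,p_{j+1}^-)$ with $p\in B$. The links of level $J$ are the pairs $(p,p_J^+)$ and $(p_J^-,p)$. Let $Y_j$ be the supremum of $K_\sigma^-$ over the links of level $j$. We claim that
$$
\mathbb P(2^jY_j>a)\le C\,32^je^{-ca^{\mathfrak l}},\qquad 0\le j\le J. \tag{6.3}
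$$

For $j<J$ there are at most $C32^j$ links. By (2.2), the value of $2^jK_\sigma$ on each is a value of $K_{2^{-j}\sigma}$ on a pair with displacement in $H$. Proposition 6.1 and a union bound give (6.3).

For $j=J$, the image of a link under $M_\sigma$ has bounded displacement. Both coordinates of the displacement are nonnegative, because $\rho\sigma_0\ge\tau$. Hence $2^JK_\sigma^-\le C(1+d^-)$ on the link, and $d^-=0$ when the weights are nonnegative.

In the Brownian model, use the path that moves horizontally only on the row of $M_\sigma p_J^\pm$. This bounds $d^-$ by the oscillation of one Brownian motion on an interval of bounded length around that point. There are at most $C32^J$ such points, and the oscillations have Gaussian tails. As $\mathfrak l=2$, this proves (6.3).

Set $Z_\sigma=8\max_{j\le J}2^{j/2}Y_j$. For $a\ge1$, (6.3) gives
$$
\mathbb P(Z_\sigma>8a)\le C\sum_{j\ge0}32^j\exp\big(-c\,2^{j\mathfrak l/2}a^{\mathfrak l}\big)\le C'e^{-c'a^{\mathfrak l}}.
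$$
Apply (2.1) along the links of levels $i,\dots,J$. For every $p\in B$, both $K_\sigma(p,p_i^+)$ and $K_\sigma(p_i^-,p)$ are at least
$$
-\sum_{j=i}^JY_j\ \ge\ -\tfrac12\,2^{-i/2}Z_\sigma .
$$
The lower bound in (6.2) now follows from (2.1) along $p,p_i^+,q_i^-,q$. The upper bound follows from (2.1) along $p_i^-,p,q,q_i^+$. ∎

### 6.3 The proof of Theorem 1.1

**Part (i).** By Proposition 5.2 and Skorokhod's theorem, we can couple so that $K_\sigma\to\mathcal L$ pointwise on $\mathbb Q^4_\uparrow$ almost surely. Here and below, the full copy of the model is sampled from its conditional law given the coupled variables.

Let $U\subset\mathbb R^4_\circ$ be compact. Fix $i$ so large that, for $(p,q)\in U$, the pairs $(p_i^\pm,q_i^\mp)$ lie in a fixed compact neighbourhood of $U$ in $\mathbb R^4_\circ$. There are finitely many such pairs. Let $\epsilon_{\sigma,i}$ be the maximum of $|K_\sigma-\mathcal L|$ over those in $\mathbb R^4_\uparrow$. Then $\epsilon_{\sigma,i}\to0$ almost surely.

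For large $\sigma$ and all $(p,q)\in U$, Lemma 6.2 gives
$$
\mathcal L(p_i^+,q_i^-)-\eta\ \le\ K_\sigma(p,q)\ \le\ \mathcal L(p_i^-,q_i^+)+\eta,\qquad \eta=2^{-i/2}Z_\sigma+\epsilon_{\sigma,i}.
$$
This includes pairs outside $\mathbb R^4_\uparrow$. If $(p_i^+,q_i^-)\notin\mathbb R^4_\uparrow$, the left side is $-\infty$. If $(p_i^-,q_i^+)\notin\mathbb R^4_\uparrow$, then $p$ is later than $q$ by at least $8^{-i}$, so $K_\sigma(p,q)=-\infty$.

The function $\arctan$ is increasing and $1$-Lipschitz. Therefore
$$
\sup_U|\arctan K_\sigma-\arctan\mathcal L|\le2^{-i/2}Z_\sigma+\epsilon_{\sigma,i}+\omega_i,
$$
where $\omega_i$ does not depend on $\sigma$ and tends to zero almost surely, by continuity of $\arctan\mathcal L$. The $Z_\sigma$ are tight. Letting $\sigma\to\infty$ and then $i\to\infty$ shows that the left side tends to zero in probability.

To get almost sure convergence, exhaust $\mathbb R^4_\circ$ by compact sets $U_k$ and put
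$$
\Delta_\sigma=\sum_k2^{-k}\sup_{U_k}|\arctan K_\sigma-\arctan\mathcal L|.
$$
The pairs $(\arctan\mathcal L,\Delta_\sigma)$ converge in law to $(\arctan\mathcal L,0)$ in the Polish space $C(\mathbb R^4_\circ)\times\mathbb R$. A second application of Skorokhod's theorem, to these pairs, gives the required coupling.

**Part (ii).** Let $U\subset\mathbb R^4_\uparrow$ be compact. Fix $i$ so that $(p_i^+,q_i^-)\in\mathbb R^4_\uparrow$ for all $(p,q)\in U$. By (6.2), there is a finite set $E\subset\mathbb R^4_\uparrow$ such that for large $\sigma$,
$$
\sup_UK_\sigma^\pm\le\max_EK_\sigma^\pm+Z_\sigma .
$$
Since $\mathfrak r\le\mathfrak l$, Proposition 6.1 and Lemma 6.2 give (1.2).

By Fatou's lemma, the Brownian case of (1.2) shows that $\sup_U|\mathcal L|^{3/2}$ has a finite exponential moment. In every model $\mathfrak r\le3/2$, so the supremum in (1.3) is at most
$$
C\Big(1+\sup_U\big[(K_\sigma^-)^{\mathfrak l}+(K_\sigma^+)^{\mathfrak r}\big]+\sup_U|\mathcal L|^{3/2}\Big).
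$$
For small $c$, Cauchy–Schwarz shows that the exponentials in (1.3) are bounded in $L^2$ as $\sigma\to\infty$. They tend to $1$ almost surely by part (i). This proves (1.3). ∎

## 7 Consequences

### 7.1 Geodesics

*Proof of Theorem 1.2.* Work on the event where (3.2) and Theorem 1.1(i) hold. Let $\pi_\sigma$ be the rescaled geodesics, and write $p=(x,s)$ and $q=(y,t)$.

Suppose that points $w^1_\sigma,\dots,w^k_\sigma\in\pi_\sigma$ converge along a subsequence to distinct points $w^1,\dots,w^k\notin\{p,q\}$. Pass to a further subsequence on which their order along $\pi_\sigma$ is fixed, and label them in that order. Since $K_\sigma$ is additive along $\pi_\sigma$, Theorem 1.1(i) gives
$$
\mathcal L(p,w^1)+\mathcal L(w^1,w^2)+\dots+\mathcal L(w^k,q)=\mathcal L(p,q). \tag{7.1}
$$

By (3.2), there is $R>\max(|x|,|y|)$ such that (7.1), with $k=1$, fails for every $w^1\in\{-R,R\}\times[s,t]$. So $\pi_\sigma$ eventually avoids the lines $\{\pm R\}\times\mathbb R$. The curves are connected, so they are uniformly bounded, and hence precompact.

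Any subsequential limit $\Gamma$ is compact and connected, and contains $p$ and $q$. Every finite subset of $\Gamma\setminus\{p,q\}$ satisfies (7.1) in some order. All terms must be finite, so the times of $p,w^1,\dots,w^k,q$ strictly increase.

Thus $\Gamma$ has at most one point at each time. By connectedness, it has exactly one at each time in $[s,t]$. A function with a compact graph is continuous, and (7.1) says that $\Gamma$ is a geodesic. ∎

### 7.2 Longest increasing subsequences

*Proof of Theorem 1.3.* Use the coupling of Theorem 1.1 for the Poisson model, with $\rho=1$ and $\sigma=n^{1/6}$. Then $\alpha=\tau=2$ and $\beta=\chi=1$.

Let $\xi_1<\xi_2<\cdots$ be the first coordinates of the Poisson points in $[0,\infty)\times[0,\sigma^3]$. The ranks of the second coordinates of the first $n$ points form a uniform permutation.

The gaps between the $\xi_i$ are independent exponentials of mean $n^{-1/2}$. By Doob's inequality, $\max_{i\le n}|\xi_i-i/\sigma^3|$ has fourth moment bounded in $n$. Since $\sum_nn^{-4/3}<\infty$, the Borel–Cantelli lemma gives
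$$
\max_{i\le n}|\xi_i-i/\sigma^3|=o(\sigma^2)\qquad\text{almost surely}. \tag{7.2}
$$

Join the origin, the points indexed by $I_n$, and $(\xi_n,\sigma^3)$ by line segments. This is an optimal path. Its rescaled endpoint $q_\sigma$ tends to $(0,1)$ by (7.2).

Let $w_j=(x_j,t_j)$ be the rescaled position of the point with index $I_n(j)$. By Theorem 1.2 and uniqueness of the limiting geodesic, $x_j=\Pi(t_j)+o(1)$ uniformly in $j$.

The values $K_\sigma(0,w_j)$ are almost surely bounded, uniformly in $j$ and large $n$. For $t_j\ge1/2$ this follows from compact convergence. For $t_j<1/2$, use also $K_\sigma(0,w_j)=K_\sigma(0,q_\sigma)-K_\sigma(w_j,q_\sigma)$.

The passage value from the origin to the $j$th selected point is $j$. So (1.1) and (7.2) give, uniformly in $1\le j\le L_n$,
$$
j=2\sigma^3t_j+2\sigma^2x_j+O(\sigma),\qquad I_n(j)=\sigma^6t_j+2\sigma^5x_j+o(\sigma^5).
$$
The first relation gives $t_j=j/(2\sigma^3)+o(1)$. Substituting it into the second gives
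$$
I_n(j)=\frac{\sigma^3j}2+\sigma^5x_j+o(\sigma^5)=\frac{\sigma^3j}2+\sigma^5\,\Pi\Big(\frac j{2\sigma^3}\Big)+o(\sigma^5).
$$
This is the claim whenever $j=\lfloor2t\sqrt n\rfloor$ lies in $\{1,\dots,L_n\}$.

If $j=0$, then $t=O(\sigma^{-3})$. If $j>L_n$, then $1-t=o(\sigma^{-1})$, because (7.2) and the boundedness of $K_\sigma(0,q_\sigma)$ give $L_n=2\sigma^3+o(\sigma^2)$. In both cases $I_n(j)-nt=o(\sigma^5)$ and $\Pi(t)=o(1)$, so the claim holds there as well. ∎
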